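# The Lee filtration of torus links in colored $\mathfrak{gl}_N$ homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren determined the quantum filtration on the rational Lee homology of torus links. We determine the equivariant $\mathfrak{gl}_N$ homology modulo torsion of every torus link, over $\mathbb Z$, for every $N\ge2$, every orientation and every labeling by exterior powers. This gives the filtration on every separable deformation over every field. It also gives the $\mathfrak{gl}_N$ Rasmussen invariants of all oriented torus links, and an adjunction inequality for these invariants in $\#^k\overline{\mathbb{CP}^2}$.

## 1. Introduction

Fix $n,m\ge1$ and put
$$d=\gcd(n,m),\quad n_1=n/d,\quad m_1=m/d,\quad f=n_1m_1,\quad b=n_1+m_1 .$$
Let $T(n,m)_{d_+,d_-}$ be the torus link with $d_-$ of its $d=d_++d_-$ components reversed, and let $\delta=|d_+-d_-|$.

### Previous results

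Ren [R] proved that over every field
$$s(T(n,m)_{d_+,d_-})=(n_1\delta-1)(m_1\delta-1)-2\min(d_+,d_-).$$
He determined the whole Lee filtration over $\mathbb Q$, and proposed extending this to other fields [R, §6]. The case $n=m$, $\delta=0$ of the formula is due to Manolescu, Marengon, Sarkar and Willis [MMSW], who showed how such formulas give adjunction inequalities. Ren and Willis [RWi] applied these results to skein lasagna modules. All of this concerns $\mathfrak{gl}_2$.

For $N\ge3$, the closest results I know are:

- the Rasmussen invariants of positive knots and links [Lo, Wu, J];
- Wang's computations of colored homology for two-strand torus links [Wa1, Wa2];
- the $y$-ified homology of the stable limit $T(n,\infty)$ in characteristic zero [BGHW].

They do not give the filtration for a general torus link, its Rasmussen invariants with mixed orientations, or an adjunction inequality.

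### New results

Let $[N]=\{1,\dots,N\}$, let $R=\mathbb Z[a_1,\dots,a_N]$ with $\deg a_i=2$, and let $R'=R[(a_i-a_j)^{-1}:i\ne j]$. Write $a_I=(a_i)_{i\in I}$. Let $C(L)$ be the equivariant $\mathfrak{gl}_N$ complex over $R$ of a framed labeled link, and $H(L)$ its homology. Monomials in $t,q$ denote homological and quantum degrees, and the corresponding shifts. Conventions are in §2.

Let $L$ be $T(n,m)$, with each component given the framing $f$ induced by the torus. Give component $r$ a label $0\le k_r\le N$ and an orientation $\varepsilon_r=\pm1$. A *coloring* is a tuple $c=(c_1,\dots,c_d)$ of subsets of $[N]$ with $|c_r|=k_r$. Its *weight* is $\mu(c)=\sum_r\varepsilon_r\mathbf 1_{c_r}\in\mathbb Z^N$. The module $H(L)\otimes R'$ is a sum of rank one *Lee lines* $\mathcal L_c$, one for each coloring. Put
$$\kappa=\sum_rk_r(N-k_r),\qquad \|\mu\|^2=\sum_i\mu_i^2,\qquad \rho(\mu)=\sum_{i<j}|\mu_i-\mu_j|,$$
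$$V_u(\mu)=\{j:\mu_j\ge u\},\qquad \theta_k(\mu)=(t/q)^{f\|\mu\|^2}\,q^{-\kappa-(b-1)\rho(\mu)} .$$

For weakly decreasing $\lambda\in\mathbb Z^N$, let $\mathrm{Col}_\lambda$ be the set of colorings whose weight lies in the orbit $\mathfrak S_N\lambda$. Let $\mathcal O_\lambda$ be the graded $R$-algebra of functions $\mathrm{Col}_\lambda\to R$ generated by the symmetric polynomials in each $a_{c_r}$ and in each $a_{V_u(\mu(c))}$.

We also need a statistic on colorings. For $\nu\in\mathbb Z^N$, write $j\prec_\nu s$ if $\nu_j>\nu_s$, or if $\nu_j=\nu_s$ and $j<s$. When all $\varepsilon_r=1$, put $\mu^{(r)}=\mathbf 1_{c_1}+\dots+\mathbf 1_{c_r}$ and
$$\ell_r(c)=\#\{(s,j):s\in c_r,\ j\notin c_r,\ j\prec_{\mu^{(r)}}s\},\qquad \ell(c)=\operatorname{inv}\mu(c)+\sum_r\ell_r(c),$$
where $\operatorname{inv}\mu=\#\{i<j:\mu_i<\mu_j\}$. In general, first replace $c_r$ by its complement whenever $\varepsilon_r=-1$.

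**Theorem A.** *There is a splitting $C(L)=E\oplus Z$ of complexes of graded $R$-modules, where $E$ is free with zero differential and $Z\otimes R'$ is contractible. Moreover*
$$E\cong H(L)/\mathrm{torsion}\cong\bigoplus_\lambda\theta_k(\lambda)\,\mathcal O_\lambda .$$
*Over $R'$, this isomorphism takes $\mathcal L_c$ to the functions supported at $c$. The module $\mathcal O_\lambda$ has an explicit basis $\{g_c\}_{c\in\mathrm{Col}_\lambda}$ with $\deg g_c=2\ell(c)$.*

Let $\mathbb F$ be any field and let $z_1,\dots,z_N\in\mathbb F$ be distinct. Setting $a_i=z_i$ gives the deformed homology $H_z(L)$ for the potential $\prod_i(x-z_i)$. Filter its complex by the images of elements of $q$-degree at most $j$, and write $H_z^{\le j}(L)$ for the induced filtration. The specialization factors through $R'$, so Theorem A gives at once:

**Corollary B.** *$H_z(L)$ is the space of $\mathbb F$-valued functions on colorings. The subspace $H_z^{\le j}(L)$ has as a basis the specializations of those $g_c$ for which $\theta_k(\mu(c))q^{2\ell(c)}$ has $q$-degree at most $j$. In particular, $\operatorname{gr}H_z(L)$ has Poincaré polynomial*
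$$\sum_c\theta_k(\mu(c))\,q^{2\ell(c)},$$
*independently of $\mathbb F$ and $z$.*

Negative torus links follow by duality. Ren's filtration theorem is the case $N=2$, $k_r=1$, $\mathbb F=\mathbb Q$ (see §7.1).

For a link with all labels $1$, shifting by $(t^{-1}q^N)^{\text{writhe}}$ removes the dependence on the framing. With this normalization, let $\mathcal L_i$ be the line of the constant coloring $i$, and define
$$s_{z,i}(L)=N-1+\min\{j:\text{some class in }H_z^{\le j}(L)\text{ has a nonzero component in }\mathcal L_i\}.$$
For $N=2$ our complex is dual to Lee's, and $s_{z,i}$ is the Rasmussen–Beliakova–Wehrli invariant used in [R]. For knots and the potential $x^N-1$ over $\mathbb C$, it is the Lobb–Wu invariant $s_N$, normalized to be $2(N-1)g$ on positive knots of genus $g$. For a knot $K$, let $j_1(K)\le\dots\le j_N(K)$ be the $q$-degrees of $\operatorname{gr}H_z(K)$, as in [LL].

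**Theorem C.** *For all $N,\mathbb F,z,i$,*
$$s_{z,i}(T(n,m)_{d_+,d_-})=(N-1)\big[(n_1\delta-1)(m_1\delta-1)-2\min(d_+,d_-)\big].$$
*For the mirror image, the value is $-(N-1)(n_1\delta-1)(m_1\delta-1)$ if $\delta>0$, and $N-1$ if $\delta=0$.*

**Theorem D.** *Let $\Sigma\subset(I\times S^3)\#^k\overline{\mathbb{CP}^2}$ be an oriented cobordism from $L_0$ to $L_1$, each component of which meets $L_1$. Let $|[\Sigma]|$ be the $L^1$-norm of its class. Then*
$$s_{z,i}(L_1)\le s_{z,i}(L_0)-(N-1)\big(\chi(\Sigma)+[\Sigma]^2+|[\Sigma]|\big).$$
*If $L_0$ and $L_1$ are knots, each $j_r$ satisfies the same inequality. Consequently, a knot that is slice in a punctured Gluck twist of $S^4$ has the same $s_{z,i}$ and $j_r$ as the unknot.*

The proofs do not use [R], and we do not compute the torsion of $H(L)$. We construct cocycles by moving labels between components (§4), and cycles from the determinant classes of Gorsky and Hogancamp (§5). The two families pair triangularly, and a degree count forces the diagonal entries to be $\pm1$ (§6). No functoriality theorem is needed.

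## 2. Background

We use Robert–Wagner foams [RWa] and the resulting link complexes [ETW]; see [Wa1, §2] for an account over $\mathbb Z$. Crossings are normalized as in [HRW]. For labels $1$ this is the framed convention of [MWW]. The theory is obtained by extension of scalars from $R_0=R^{\mathfrak S_N}$. We use the following standard facts.

**(F1) State spaces.** A closed web $W$ has a finitely generated graded free state space $\mathcal F(W)$. It is spanned by foams $\emptyset\to W$ whose facets are decorated by symmetric polynomials. Reflecting one foam and gluing it to another defines a pairing $\langle\,,\rangle$ of degree $0$ on $\mathcal F(W)$.

A *coloring* of a web or foam assigns a $k$-subset of $[N]$ to each edge or facet labeled $k$, with disjoint unions at vertices and seams. A closed foam evaluates to a sum over its colorings. Each term is a unit of $R'$ times the value of the decorations at that coloring.

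The *elementary foams* have these degrees:

| foam | degree |
|---|---|
| zip or unzip of edges $k,l$ | $kl$ |
| creation or removal of a digon with edges $k,l$ | $-kl$ |
| saddle labeled $k$ | $k(N-k)$ |
| cup or cap labeled $k$ | $-k(N-k)$ |

**(F2) Bubbles.** Split an edge labeled $k$ into $k$ edges labeled $1$ and merge them again. This changes the complex $C(D)$ into $q^{-\binom k2}\,\mathbb Z[x_1,\dots,x_k]\otimes_{\mathrm{Sym}}C(D)$, where the $x_i$ are the decorations on the new edges.

**(F3) Crossings.** A crossing of sign $\pm$ with incoming labels $k,l$ gives a complex with terms $(t/q)^{\pm s}W_s$, for $0\le s\le\min(k,l)$. The ladder $W_s$ first moves $l-s$ from right to left and then $k-s$ from left to right. Decorations on the two ends of a strand through a crossing are homotopic.

Reidemeister II and III moves and fork slides give local homotopy equivalences of degree $0$. A positive kink labeled $k$ gives the shift $(t/q)^kq^{-k(N-k)}$. A positive twist of a fork with thin edges $k,l$ gives $q^{kl}$. Let $\Theta$ be the positive full twist with a positive kink on every strand. By these formulas, a vertex slides through $\Theta$ with no shift. Mirroring a link dualizes its complex.

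**(F4) Soergel bimodules.** Let $A=\mathbb Z[x_1,\dots,x_M]$ and $B_i=q^{-1}A\otimes_{A^{s_i}}A$. There is a degree-preserving monoidal functor from Bott–Samelson bimodules to foams over $R_0$. It takes Rouquier complexes to the complexes of braids labeled $1$, and the $x_r$ to decorations.

The functor is defined on the Elias–Khovanov diagrammatic category, with integer coefficients [MV, QR]. That category agrees with the bimodule category over $\mathbb Q$ [EK]. It then does so over $\mathbb Z$, because the double leaves basis [EW] remains linearly independent as a set of bimodule maps modulo every prime.

**(F5) Parity.** The triply graded homology of $T(M,M)$ is free over $\mathbb Z$ and lies in even homological degrees ([EH]; [HM, Theorem 1.2 and Corollary 1.4]).

We need the Lee decomposition over $R'$. In a knotted web diagram, colors are required to be constant along strands through crossings.

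**Lemma 1.** *Let $D$ be a closed knotted web diagram.*

1. *$C(D)\otimes R'$ is the sum of a contractible complex and free rank one modules $\mathcal L_c$ with zero differential, one for each coloring $c$. Decorations act on $\mathcal L_c$ by evaluation at $c$. The line $\mathcal L_c$ lies in the resolution that uses $W_{|I\cap J|}$ at each crossing with colors $I,J$.*
2. *On homology, the equivalences in (F3) take each Lee line isomorphically to the corresponding Lee line.*
3. *For an elementary foam away from the crossings, the component $\mathcal L_c\to\mathcal L_{c'}$ is an isomorphism if $(c,c')$ extends to a coloring of the foam, and is zero otherwise.*

*Proof.* Over $R'$, a facet with variables $X$ has orthogonal idempotent decorations
$$\prod_{x\in X,\ j\notin I}(x-a_j)\Big/\prod_{i\in I,\ j\notin I}(a_i-a_j),\qquad |I|=|X|,$$
with sum $1$. For a planar web they split the state space into projective summands indexed by colorings. These have rank one, since this holds after specializing to distinct complex numbers [RWe, ETW].

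Call a foam *colored* if its facets carry the idempotents of a coloring. Each summand is spanned by colored foams. By (F1), a colored foam pairs with itself to a unit, so it generates its summand. Composites of colored foams are colored. Hence a colored foam between two webs induces an isomorphism of the corresponding summands.

For a diagram, split the complex according to the colors of the arcs between crossings. If a color changes along a strand, the summand is contractible by the homotopies in (F3). At a crossing whose strands have colors $I,J$, only $W_{|I\cap J|}$ can be colored, and in only one way. This proves (1) and (3). Local equivalences commute with the decorations at their endpoints, which gives (2). ∎

We will repeatedly use that **a homogeneous element of $R$ of degree $\le0$ which is a unit of $R'$ equals $\pm1$.**

Until §6.2, all $\varepsilon_r=1$, and $L_k$ denotes $T(n,m)$ with labels $k=(k_1,\dots,k_d)$.

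## 3. The functions $g_c$

We recall two facts about equivariant Schubert classes [AF].

**(S1)** Let $V\subset[N]$ have a total order $\prec$. For $T\subset V$ put $\operatorname{len}T=\#\{(s,j)\in T\times(V\setminus T):j\prec s\}$. Up to a constant depending on $|T|$, this is the sum of the positions of the elements of $T$. There is a symmetric polynomial $\sigma_T$ over $R$ in $|T|$ variables, of degree $2\operatorname{len}T$, such that $\sigma_T(a_T)$ is a unit of $R'$. It satisfies $\sigma_T(a_{T'})=0$ for every other $T'\subset V$ of the same size with $\operatorname{len}T'\le\operatorname{len}T$.

**(S2)** Let $\mathcal H_\lambda$ be the $R$-algebra of functions on $\mathfrak S_N\lambda$ generated by the symmetric polynomials in the $a_{V_u(\mu)}$. It is the equivariant cohomology of a partial flag variety, and it contains every $\mathfrak S_N$-equivariant function $\mathfrak S_N\lambda\to R$. It has a basis $\{\sigma_\mu\}$ with $\deg\sigma_\mu=2\operatorname{inv}\mu$. The value $\sigma_\mu(\mu)$ is a unit of $R'$, and $\sigma_\mu(\mu')=0$ if $\mu'\ne\mu$ and $\operatorname{inv}\mu'\le\operatorname{inv}\mu$.

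For $c,c'\in\mathrm{Col}_\lambda$, write $c'<c$ if the sequence $(\operatorname{inv}\mu,\ell_d,\dots,\ell_1)$ is lexicographically smaller for $c'$ than for $c$. Define
$$g_c(c')=\sigma_{\mu(c)}(\mu(c'))\prod_r\sigma_{c_r}(a_{c'_r}),$$
where $\sigma_{c_r}$ is formed using the order $\prec_{\mu^{(r)}(c)}$ on $[N]$. This is modeled on the bases of [GP, BO].

Then $g_c\in\mathcal O_\lambda$ has degree $2\ell(c)$. Comparing first the weights and then the entries $d,d-1,\dots,1$ gives
$$g_c(c)\in(R')^\times,\qquad g_c(c')\neq0\ \Rightarrow\ c'=c\ \text{ or }\ c'>c.\tag{1}$$

Let $p_r=\#\{(s,j):s\in c_r,\ j\notin c_r,\ \mu^{(r)}_j\ge\mu^{(r)}_s\}$. Then
$$p_r-\ell_r=\#\{(s,j):s\in c_r,\ j\notin c_r,\ \mu^{(r)}_j=\mu^{(r)}_s,\ s<j\}\ge0.\tag{2}$$
Passing from $\mu^{(r-1)}$ to $\mu^{(r)}$ changes $k_r(N-k_r)$ terms of $\rho$. Exactly $p_r$ of them decrease by $1$, and the others increase by $1$. Hence
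$$2\sum_rp_r=\kappa-\rho(\mu(c)).\tag{3}$$

## 4. Cocycles

A *cocycle* is a homogeneous $R$-linear map $C(L_k)\to R$ that vanishes on boundaries.

**Lemma 2.** *Let $c$ be a nested coloring of $L_k$, meaning $c_1\supset\dots\supset c_d$, and let $\mu$ be its weight. There is a cocycle $\varphi$ which, over $R'$, is the projection to $\mathcal L_c$ followed by an isomorphism $\mathcal L_c\to R'$. It sends elements of degree $\theta_k(\mu)$ to elements of degree $\le0$.*

*Proof.* The knot $T(n_1,m_1)$ is the closure of a positive braid with $b$ strands and $f$ crossings: stabilize the usual $n_1$-strand braid $m_1$ times. Use its blackboard $d$-cable as a diagram of $L_k$.

Since $c$ is nested, $\mathcal L_c$ lies in the resolution $W$ with $s=\min(k,l)$ at every crossing. This resolution has shift $(t/q)^{f\|\mu\|^2}$. Also $\kappa=\rho(\mu)$. So degree $\theta_k(\mu)$ corresponds to degree $-b\kappa$ in $\mathcal F(W)$.

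In $W$, each crossing is replaced by at most one rung, and nested incoming colors force the outgoing colors. Thus the coloring of $W$ given by $c$ is determined by the colors on one cross-section of the braid. Decorate each of the $bd$ edges of that cross-section by $\prod_{x\in X,\,j\notin I}(x-a_j)$, where $I$ is its color. This gives an endomorphism $\pi$ of $\mathcal F(W)$ of degree $2b\kappa$. Over $R'$, it is a unit times the projection to $\mathcal L_c$.

The module $\mathcal F(W)\cap\mathcal L_c$ is a saturated rank one submodule of a free module over a UFD. It is therefore free, with a homogeneous generator $v$. Write $\pi(\eta)=\psi(\eta)v$. Both $\psi$ and $\langle v,-\rangle$ are nonzero $R$-valued functionals that vanish on the other lines of $\mathcal F(W)\otimes R'$. Their degrees are $2b\kappa-\deg v$ and $\deg v$, so one of them has degree at most $b\kappa$.

Divide that functional by the greatest common divisor of its values, and call the result $\varphi$. The ideal $\varphi(\mathcal L_c)\subset R'$ is principal and contains these coprime values, so it is all of $R'$. Extend $\varphi$ by zero to the other resolutions. It is a cocycle by Lemma 1(1). ∎

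The next maps play the role of the saddle cobordisms in [R, §4].

**Lemma 3 (transfer).** *Let $r\ne s$, let $0\le e\le\min(k_s,N-k_r)$, and let $g$ be a homogeneous symmetric polynomial over $R$ in $e$ variables. Let $k'$ be obtained from $k$ by moving $e$ from $k_s$ to $k_r$. There is a chain map $C(L_k)\to C(L_{k'})$ of degree $q^{\deg g}$ with the following components on Lee lines. If $c'$ is obtained from $c$ by moving an $e$-subset $T\subset c_s\setminus c_r$ from $c_s$ to $c_r$, then $\mathcal L_c\to\mathcal L_{c'}$ is $g(a_T)$ times an isomorphism. All other components vanish.*

*Proof.* The components are parallel copies of one framed knot. After an isotopy, components $r$ and $s$ are adjacent in a blackboard cable diagram.

Create a digon with edges $e$ and $k_s-e$ on component $s$, and zip its $e$-edge to component $r$. This has degree $e(e+k_r-k_s)$. It produces two rungs, the first carrying $e$ from $s$ to $r$ and the second carrying it back. Decorate one rung by $g$.

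Slide the second rung once around the knot by fork slides. Then remove both rungs by an unzip and a digon removal. This has degree $e\big(e+(k_s-e)-(k_r+e)\big)$, which cancels the first degree. Lemma 1 gives the components. ∎

For a weight $\mu\in\mathfrak S_N\lambda$, put $\lambda'_u=|V_u(\lambda)|$. Then $V(\mu)=(V_1(\mu),\dots,V_d(\mu))$ is a nested coloring of $L_{\lambda'}$ of weight $\mu$. Note that
$$\theta_{\lambda'}(\lambda)=\theta_k(\lambda)\,q^{\kappa-\rho(\lambda)},\tag{4}$$
where $\kappa$ refers to the labels $k$.

**Lemma 4 (sorting).** *Let $c\in\mathrm{Col}_\lambda$ have weight $\mu$. There are weight-preserving chain maps $\tau^{\mathrm{pt}}_c,\tau_c:C(L_k)\to C(L_{\lambda'})$, of degrees*
$$q^{\kappa-\rho(\lambda)}\quad\text{and}\quad q^{\kappa-\rho(\lambda)-2\sum_r\ell_r(c)}.$$
*For both maps, the component $\mathcal L_{c}\to\mathcal L_{V(\mu)}$ is an isomorphism. For $c'\neq c$, the component $\mathcal L_{c'}\to\mathcal L_{V(\mu)}$ of $\tau_c^{\mathrm{pt}}$ is zero, and that of $\tau_c$ is zero unless $c'<c$.*

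*Proof.* We sort $c$ in stages $r=2,\dots,d$. Before stage $r$, the first $r-1$ entries are the sets $V_u(\mu^{(r-1)})$. Abbreviate $V_u=V_u(\mu^{(r)})$ and $T_u=c_r\cap(V_u\setminus V_{u+1})$. For $u=1,\dots,r-1$, move $T_u$ from entry $r$ to entry $u$. The first $r$ entries are then $V_1,\dots,V_r$.

Each move determines a transfer with $e=|T_u|$. We compose these transfers, with two choices of decoration:

- For $\tau_c^{\mathrm{pt}}$, use $\prod_{x}\prod_{j\in V_u\setminus c_r}(x-a_j)$. Stage $r$ then has degree $2p_r$.
- For $\tau_c$, use $\sigma_{T_u}$, formed in $V_u$ with the *reverse* of the order $\prec_{\mu^{(r)}}$. By (2), stage $r$ then has degree $2(p_r-\ell_r)$.

Since $p_1=\ell_1=0$, (3) gives the stated degrees. All decorations take unit values along the sequence of moves just described.

Consider any other sequence of moves that starts at some $c'$, ends at $V(\mu)$, and contributes a nonzero term. Let $r$ be the last stage in which its moved sets $T'_u$ differ from the $T_u$. Undoing the later stages shows that $c'_s=c_s$ for $s>r$, and that
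$$T'_u\subset V_u,\qquad c'_r=V_r\sqcup T'_{r-1}\sqcup\dots\sqcup T'_1 .$$

For $\tau_c^{\mathrm{pt}}$, the decorations force $T'_u\subset V_u\cap c_r=T_u\sqcup\dots\sqcup T_{r-1}\sqcup V_r$. Descending induction on $u$ gives $T'_u=T_u$ for all $u$, a contradiction.

For $\tau_c$, (S1) shows that the sum of the $\prec_{\mu^{(r)}}$-positions of $T'_u$ is at most that of $T_u$, with equality only if $T'_u=T_u$. Thus $\ell_r(c')<\ell_r(c)$, and so $c'<c$. ∎

Composing $\tau_c^{\mathrm{pt}}$ with the cocycle of Lemma 2 and using (4) gives:

**Corollary 5.** *If $j>0$, a cycle of degree $\theta_k(\mu(c))\,q^{-j}$ has zero component in $\mathcal L_c$.*

## 5. Cycles

### 5.1 Determinants in the full twist

This subsection uses the $y$-ification of Gorsky and Hogancamp [GH]. In characteristic zero, Lemma 6 is part of their computation for the full twist. We give a proof over $\mathbb Z$.

Let $x_i,x_i'$ denote the left and right actions on a bimodule. Define $\mathrm{unzip}:B_i\to A$ by $1\otimes1\mapsto1$, and $\mathrm{zip}:A\to B_i$ by $1\mapsto x_i-x'_{i+1}$. Both composites equal $x_i-x'_{i+1}=x_i'-x_{i+1}$. The positive and negative crossing complexes are
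$$B_i\xrightarrow{\ \mathrm{unzip}\ }tq^{-1}A,\qquad t^{-1}qA\xrightarrow{\ \mathrm{zip}\ }B_i .$$
At a crossing $\gamma$, let $h_\gamma$ be the map in the opposite direction (zip or unzip). Let $r(\gamma)$ be the strand joining $x_i$ to $x'_{i+1}$, and $s(\gamma)$ the other strand.

For a pure braid word $\beta$ on $M$ strands with Rouquier complex $[\beta]$ and differential $\partial$, put
$$Y(\beta)=\operatorname{Hom}(A,[\beta])\otimes\mathbb Z[y_1,\dots,y_M],\qquad \partial_y=\partial+\sum_\gamma(y_{r(\gamma)}-y_{s(\gamma)})h_\gamma,$$
where $y_r$ has degree $t^2q^{-2}$. The $h_\gamma$ anticommute and square to zero. So $\partial_y^2$ telescopes to $\sum_ry_r(x_r-x_r')$, which is zero on bimodule maps out of $A$. Also $[\partial_y,h_\gamma]=x_i-x'_{i+1}$, so decorations slide along strands up to homotopy.

At a crossing of strands $r,s$, the following three maps commute with $\partial_y$, by direct check:

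| map | on $B_i$ | on $A$ |
|---|---|---|
| $\psi$: positive → negative | $1$ | $y_r-y_s$ |
| $\psi'$: negative → positive | $y_r-y_s$ | $1$ |
| $\psi''$: negative → positive | $x_i-x_i'$ | $0$ |

The map $\psi$ has degree $0$. We have $\psi\psi'=\psi'\psi=y_r-y_s$ and $\psi\psi''=x_i-x_i'\simeq x_r-x_s$.

Let $\mathrm{FT}$ be a positive word for the full twist. Change one crossing between each pair of strands so that strand $r$ lies over strand $s$ whenever $r<s$. The resulting word $\beta_0$ represents the trivial braid. Let $\Psi:Y(\mathrm{FT})\to Y(\beta_0)$ be the product of the commuting maps $\psi$ at these crossings.

The term $\partial_y-\partial$ lowers the original homological degree, so the perturbation lemma applies. Since $[\beta_0]\simeq A$, it gives $H(Y(\beta_0))=A[y]\cdot\iota$. Here $\iota$ is a cycle of degree $0$ that reduces modulo $y$ to a homotopy equivalence $A\to[\beta_0]$.

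**Lemma 6.** *If a homogeneous $\Delta\in\mathbb Z[x,y]$ lies in every ideal $(x_r-x_s,\,y_r-y_s)$, then $\Delta\iota=\Psi_*\alpha$ for some $\alpha\in H(Y(\mathrm{FT}))$ of the same degree.*

*Proof.* The complex $\operatorname{Hom}(A,[\mathrm{FT}])$ computes the Hochschild degree zero part of the triply graded homology. By (F5), it retracts over $\mathbb Z$ onto its homology, which is free and even. After perturbation, the transferred differential vanishes by parity. Thus $H(Y(\mathrm{FT}))$ is free over $\mathbb Z[y]$.

Let $\Pi=\prod_{r<s}(y_r-y_s)$. The maps $\psi'$ show that multiplication by $\Pi$ factors through $\Psi_*$. So $\Psi_*$ is injective.

Fix $r<s$. Apply $\psi'$ or $\psi''$ at the changed crossing of $r$ and $s$, and $\psi'$ at all the others. This shows that
$$\frac{\Pi}{y_r-y_s}\,\Delta\iota=\Psi_*\alpha_{rs}$$
for some $\alpha_{rs}$. By injectivity, $(y_r-y_s)\alpha_{rs}$ does not depend on $(r,s)$. This element of a free $\mathbb Z[y]$-module is divisible by every $y_r-y_s$, so it equals $\Pi\alpha$ for some $\alpha$. Then $\Psi_*\alpha=\Delta\iota$. ∎

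### 5.2 Cycles for all torus links

Let $\Lambda_\lambda=\bigotimes_{u\ge1}\mathrm{Sym}_{\lambda'_u}$, where $\mathrm{Sym}_e$ is the ring of integral symmetric polynomials in $e$ variables. For $F\in\Lambda_\lambda$ and $\mu\in\mathfrak S_N\lambda$, write $F(\mu)=F(a_{V_1(\mu)},a_{V_2(\mu)},\dots)$.

**Proposition 7.** *There are generators $\xi_c$ of the Lee lines of $L_k$ with the following property. For each $\lambda$ and each homogeneous $F\in\Lambda_\lambda$, there is a cycle $\xi_{\lambda,F}$ of degree $\theta_k(\lambda)q^{\deg F}$, defined over $R_0$, whose class in $H(L_k)\otimes R'$ is*
$$\sum_{c\in\mathrm{Col}_\lambda}F(\mu(c))\,\xi_c .$$

*Proof.* **Step 1: $T(M,M)$ with all labels $1$.** By linearity, we may assume that $F$ is a product of Schur polynomials. Its $u$-th factor is $\det(x_j^e)_{e\in X_u}$ divided by the Vandermonde determinant, where $X_u$ is a set of $\lambda'_u$ nonnegative integers. Consider the $M\times M$ determinant
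$$\Delta=\det\big(x_r^{\,e}\,y_r^{\,u-1}\big),$$
with rows indexed by $r$ and columns by the pairs $(u,e)$ with $e\in X_u$. It vanishes when $(x_r,y_r)=(x_s,y_s)$, so Lemma 6 gives a class $\alpha$.

Apply (F4) and close the braids. As in Lemma 1, the deformed complexes over $R'[y]$ split into contractible summands and the lines $\mathcal L_c[y]$, which have zero differential. The line $\mathcal L_c$ is given by the same colored web for $\mathrm{FT}$ and for $\beta_0$. On it, $\Psi$ is multiplication by $\pm\Pi_c$, where
$$\Pi_c=\prod_{r<s,\ c_r=c_s}(y_s-y_r).$$
The component $\iota_c$ does not involve $y$, by homological degree. It generates $\mathcal L_c$, since $\iota$ reduces to a homotopy equivalence. Therefore
$$\Pi_c\,\alpha_c=\pm\Delta(a_{c_1},\dots,a_{c_M},y)\,\iota_c .$$

If $\Pi_c$ and $\Delta$ have different degrees in $y$, then $\alpha_c$ vanishes at $y=0$. Otherwise $\alpha_c$ is constant in $y$; this case includes all $c\in\mathrm{Col}_\lambda$. To find it, compare coefficients of $\prod_ry_r^{u(r)-1}$, where $u(r)=\#\{r'\le r:c_{r'}=c_r\}$.

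This monomial has coefficient $1$ in $\Pi_c$. Exactly $|V_u(\mu(c))|$ of its exponents equal $u-1$, whereas in every monomial of $\Delta$ exactly $\lambda'_u$ of the $y$-exponents do. So $\alpha_c=0$ unless $c\in\mathrm{Col}_\lambda$. For $c\in\mathrm{Col}_\lambda$, Laplace expansion gives
$$\alpha_c=F(\mu(c))\,\xi_c,\qquad \xi_c=\pm\prod_u\ \prod_{\substack{i<j\\ i,j\in V_u(\mu(c))}}(a_i-a_j)\cdot\iota_c ,$$
with a sign independent of $F$. Thus $\xi_c$ is a generator.

Set $y=0$ and add a positive kink to each component. The degree of $\Delta$ is
$$(t/q)^{\|\lambda\|^2-M}q^{(N-1)M-\rho(\lambda)+\deg F},$$
because $2\sum_u\binom{\lambda'_u}2=2\sum_{i<j}\min(\lambda_i,\lambda_j)=(N-1)M-\rho(\lambda)$. Closing the braid contributes $q^{-(N-1)M}$, and the kinks contribute $(t/q)^Mq^{-(N-1)M}$. The product is $\theta_k(\lambda)q^{\deg F}$, since here $f=1$, $b=2$ and $\kappa=(N-1)M$.

**Step 2: twisting maps.** Suppose the proposition holds for $T(d,d)$ with labels $k$. This link is the closure of $\Theta$. Let $D$ be a diagram with $d$ adjacent, coherently oriented edges labeled $k$, and let $D^\Theta$ be obtained by inserting $\Theta$ there.

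Then $d$ saddles, of total degree $\kappa$, lead from $D\sqcup T(d,d)$ to $D^\Theta$. Inserting $\xi_{\lambda,F}$ gives a chain map
$$\mathrm{Tw}_{\lambda,F}:C(D)\to C(D^\Theta)\quad\text{of degree}\quad (t/q)^{\|\lambda\|^2}q^{-\rho(\lambda)+\deg F}.$$
Consider a coloring whose total weight on the $d$ edges is $\mu$. By Lemma 1, this map kills its Lee line if $\mu\notin\mathfrak S_N\lambda$. Otherwise it maps that line to the corresponding line of $D^\Theta$, by $F(\mu)$ times an isomorphism independent of $F$.

**Step 3: $T(d,d)$ with arbitrary labels.** Let $D$ consist of $d$ concentric circles labeled $k$, each with a bubble as in (F2). The cups give a cycle of degree $q^{-\kappa}$ for the circles. Tensoring it with $1$ gives a cycle of $D$ whose Lee components are all generators.

By Step 1, we may apply $\mathrm{Tw}_{\lambda,F}$ to the $M=\sum k_r$ thin edges. Then slide the splitting vertices through $\Theta$. The result is a cycle for $L_k$ with bubbles.

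Choose a homogeneous basis $\{\omega\}$ of $\mathbb Z[x_1,\dots,x_M]$ over the invariants of $\prod_r\mathfrak S_{k_r}$, consisting of $1$ and elements of positive degree. By (F2), our cycle is $\sum_\omega\omega\otimes\eta_{\omega,F}$. Here $\eta_{\omega,F}$ is a cycle of $C(L_k)$ of degree $\theta_k(\lambda)q^{\deg F-\deg\omega}$.

A coloring $\hat c$ of the diagram with bubbles is a coloring $c$ of $L_k$ together with an ordering of each $c_r$. Identify $\mathcal L_{\hat c}$ with $\mathcal L_c$. The $\hat c$-component of our cycle is then
$$\sum_\omega\omega(a_{\hat c})\,(\eta_{\omega,F})_c.\tag{5}$$
For fixed $c$, the square matrix $(\omega(a_{\hat c}))$ is nonsingular. Step 2 therefore shows that $(\eta_{\omega,F})_c=0$ for $c\notin\mathrm{Col}_\lambda$, and that $(\eta_{\omega,F})_c=F(\mu(c))(\eta_{\omega,1})_c$ for $c\in\mathrm{Col}_\lambda$.

Now let $c\in\mathrm{Col}_\lambda$ and $F=1$. Then (5) is a generator. By Corollary 5, its terms with $\omega\ne1$ vanish. So $\xi_c=(\eta_{1,1})_c$ is a generator, and we take $\xi_{\lambda,F}=\eta_{1,F}$.

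**Step 4: general $T(n,m)$.** Inserting $\Theta$ on $e$ strands turns the knot $T(e,e')$ into $T(e,e+e')$, and respects the torus framings. By Euclid's algorithm, $T(n_1,m_1)$ arises from the $0$-framed unknot $T(1,0)$ by isotopies and such twists, on $e_1=1,e_2,\dots$ strands. By induction,
$$\sum_ie_i^2=f,\qquad\sum_ie_i=b-1 .$$

Perform the same operations on $d$ parallel copies labeled $k$. A coloring of weight $\mu$ has weight $e_i\mu$ in the $i$-th twist. Start with the cups, of degree $q^{-\kappa}$. Apply $\mathrm{Tw}_{\lambda,F}$ for the first twist and $\mathrm{Tw}_{e_i\lambda,1}$ for the others. The resulting cycle has the required Lee components. Its degree is
$$q^{-\kappa+\deg F}\prod_i(t/q)^{e_i^2\|\lambda\|^2}q^{-e_i\rho(\lambda)}=\theta_k(\lambda)q^{\deg F}.$$
All maps used to build these cycles are defined over $R_0$. ∎

## 6. Proof of Theorem A

### 6.1 Parallel orientations

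Fix $\lambda$ with $\mathrm{Col}_\lambda\neq\emptyset$. For $\mu\in\mathfrak S_N\lambda$, let $\varphi_\mu:C(L_{\lambda'})\to R$ be the cocycle of Lemma 2 for the coloring $V(\mu)$. Its value on the cycle $\xi_{\lambda,1}$ of $L_{\lambda'}$ lies in $R$, has degree $\le0$, and is a unit of $R'$. After a change of sign, $\varphi_\mu(\xi_{\lambda,1})=1$. In particular, $\varphi_\mu$ sends degree $\theta_{\lambda'}(\lambda)$ to degree exactly $0$.

The group $\mathfrak S_N$ acts semilinearly on the complex. It permutes the Lee lines and fixes $\xi_{\lambda,1}$. Since $\varphi_\mu$ is determined by its support and its normalization, we have $\varphi_{w\mu}(w\eta)=w\varphi_\mu(\eta)$. So if $\eta$ is defined over $R_0$, the function $\mu\mapsto\varphi_\mu(\eta)$ is equivariant, and it lies in $\mathcal H_\lambda$ by (S2). By $R$-linearity, this function lies in $\mathcal H_\lambda$ for every $\eta$.

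Let $\varphi^\mu(\eta)\in R$ be the coefficient of $\sigma_\mu$ in this function. By (S2), the cocycle $\varphi^\mu$ is a unit of $R'$ times $\varphi_\mu$, plus an $R'$-combination of the $\varphi_{\mu'}$ with $\operatorname{inv}\mu'<\operatorname{inv}\mu$. For $c\in\mathrm{Col}_\lambda$, put
$$\Phi_c=\varphi^{\mu(c)}\circ\tau_c:C(L_k)\to R .$$
By Lemma 4 and (4):

- $\Phi_c$ sends degree $\theta_k(\lambda)q^{2\ell(c)}$ to degree $0$;
- $\Phi_c$ maps $\mathcal L_c$ isomorphically to $R'$;
- for $c'\neq c$, $\Phi_c$ vanishes on $\mathcal L_{c'}$ unless $c'\in\mathrm{Col}_\lambda$ and $c'<c$.

Now take $R$-combinations of the cycles $\xi_{\lambda,F}$ of $L_k$, multiplied by decorations on the components. For each homogeneous $g\in\mathcal O_\lambda$, this gives a cycle of degree $\theta_k(\lambda)q^{\deg g}$ with class $\sum_cg(c)\xi_c$. Let $\zeta_c$ be such a cycle for $g=g_c$.

By (1), the matrix $(\Phi_{c'}(\zeta_c))$, indexed by all colorings, is block diagonal in $\lambda$ and triangular in each block. Its diagonal entries lie in $R$, have degree $0$, and are units of $R'$. They are therefore $\pm1$, and the matrix is invertible over $R$.

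It follows that
$$C(L_k)=E\oplus Z,\qquad E=\bigoplus_cR\zeta_c,\qquad Z=\bigcap_c\ker\Phi_c .$$
By (1), the classes of the $\zeta_c$ form a basis of $H(L_k)\otimes R'$. So $Z\otimes R'$ is a bounded acyclic complex of projective modules, and is contractible.

Thus $E\cong H(L_k)/\mathrm{torsion}$. In the coordinates $\xi_c$, its image in $\bigoplus_c\mathcal L_c$ is spanned by the $g_c$. This image contains every $\mathcal O_\lambda$, and each $g_c$ lies in some $\mathcal O_\lambda$. Hence the image is $\bigoplus_\lambda\mathcal O_\lambda$, with basis $\{g_c\}$. This proves Theorem A when all $\varepsilon_r=1$.

### 6.2 Arbitrary orientations

**Lemma 8.** *Reverse a component $K$ of a framed labeled link and replace its label $k$ by $N-k$. Up to homotopy equivalence, the complex is shifted by a power of $t/q$. On Lee lines, the equivalence replaces the color of $K$ by its complement.*

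*Proof.* At a crossing with labels $N$ and $l$, only $W_l$ is nonzero. So changing such a crossing only shifts the complex by a power of $t/q$. The same holds for adding a kink labeled $N$, and a circle labeled $N$ has state space $R$. At the cost of such a shift, we may therefore add a parallel copy of $K$, labeled $N$ and oppositely oriented.

A trivalent vertex merges these two strands into one strand labeled $N-k$. Its composites with its reflection, in both orders, are isomorphic to identity webs by foams of degree $0$. One foam is a digon creation followed by a saddle, and the other is a cup followed by a zip.

To check that they are invertible, compose either foam with its reflection, inside any closed web. The composite is diagonal on the Lee lines. Its eigenvalues are units of $R'$ of degree $0$ that are integral over $R$, so they are $\pm1$, and its square is the identity.

Insert the two vertices, slide one of them around $K$, and cancel them. The last claim follows from Lemma 1. ∎

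Apply Lemma 8 to each component with $\varepsilon_r=-1$. Each application adds $(1,\dots,1)$ to all weights. This preserves $\kappa$, $\rho$ and the flag of sets $V_u$. It also preserves the algebras $\mathcal O_\lambda$, because symmetric polynomials in $a_I$ and in $a_{[N]\setminus I}$ generate the same $R$-algebra.

The overall power of $t/q$ is determined by the homological degrees of the Lee lines. By Lemma 1(1), the line $\mathcal L_c$ has homological degree
$$f\sum_{r,s}\varepsilon_r\varepsilon_s|c_r\cap c_s|=f\|\mu(c)\|^2 .$$
This agrees with $\theta_k$, and Theorem A follows. ∎

## 7. Consequences

In this section all labels are $1$.

### 7.1 Ren's theorem over every field

Take parallel orientations, and let $G_\mu=\sum_{\mu(c)=\mu}q^{2\sum_r\ell_r(c)}$. Removing the last component shows inductively that $G_\mu$ depends only on the orbit of $\mu$. It also shows that for weakly decreasing $\lambda$,
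$$G_\lambda=\sum_{j:\lambda_j>0}q^{2(j-1)}G_{\lambda-\mathbf 1_{\{j\}}},\qquad G_0=1 .$$
This is the recursion for the Poincaré polynomial of the Springer fiber of type $\lambda$ [GP].

For $N=2$ and $\lambda=(d_+,d_-)$, Pascal's rule gives
$$G_\lambda=\sum_{r=0}^{d_-}\left(\binom dr-\binom d{r-1}\right)q^{2r}.$$
The sum over the orbit of $\lambda$ contributes a further factor $1+q^2$ if $d_+>d_-$. The normalized lowest degree is
$$(t^{-1}q^2)^{fd^2}\theta_k(\lambda)=t^{-2fd_+d_-}\,q^{6fd_+d_-+s-1},$$
where $s=(n_1\delta-1)(m_1\delta-1)-2d_-$. After dualizing, this is exactly [R, Theorem 1.2]. It now holds over every field, including Bar-Natan's deformation $z=(0,1)$ in characteristic $2$.

### 7.2 Proof of Theorem C

The constant colorings have weights $(d_+-d_-)\mathbf 1_{\{i\}}$. These lie in one orbit $\mathfrak S_N\lambda$, with $\|\lambda\|^2=\delta^2$ and $\rho(\lambda)=(N-1)\delta$. Also $\kappa=(N-1)d$, and the writhe is $f\delta^2$.

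The function $1\in\mathcal O_\lambda$ has the lowest degree in its summand, and it is nonzero at every constant coloring. Its normalized $q$-degree is
$$(N-1)\big(f\delta^2-d-(b-1)\delta\big).\tag{6}$$
Adding $N-1$ and using $d-\delta=2\min(d_+,d_-)$ gives the first formula.

For the rest we use cobordism maps. Any movie of a cobordism $\Sigma\subset I\times S^3$ gives a map of normalized complexes of degree $-(N-1)\chi(\Sigma)$. By Lemma 1, its component $\mathcal L_c\to\mathcal L_{c'}$ is a sum of isomorphisms, one for each coloring of $\Sigma$ extending $(c,c')$.

By duality, the invariant of the mirror image is $N-1-j$, where $j$ is least such that $\mathcal L_i\subset H_z^{\le j}(L)$. By (2) and (3), $2\ell(c)\le2\operatorname{inv}\mu(c)+\kappa-\rho(\lambda)$. On our orbit, $\operatorname{inv}\le N-1$ if $\delta>0$, and $\operatorname{inv}=0$ if $\delta=0$. With (6), this gives
$$j\le(N-1)(f\delta^2-b\delta+2)\quad(\delta>0),\qquad j\le0\quad(\delta=0).$$

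For the reverse inequality, cap off oppositely oriented pairs of components by annuli. This gives a filtered map of degree $0$ to the homology of the positive link $T(n_1\delta,m_1\delta)$, which is empty if $\delta=0$. It takes $\mathcal L_i$ isomorphically to $\mathcal L_i$. If $\delta=0$, we get $j\ge0$.

If $\delta>0$, Corollary B identifies the relevant summand of the target with
$$q^{(N-1)(f\delta^2-b\delta)}\,\mathbb F[x]\Big/\prod_l(x-z_l).$$
There $\mathcal L_i$ is spanned by $\prod_{l\ne i}(x-z_l)$, which has degree $2(N-1)$. So both bounds on $j$ are equalities. ∎

### 7.3 Proof of Theorem D

We follow the argument of [MMSW] and [R, §2.3], with their orientation conventions. Let $\Sigma$ meet the $l$-th exceptional sphere transversely in $M_l$ points, with algebraic intersection number $\pm\delta_l$. Then $[\Sigma]^2=-\sum\delta_l^2$ and $|[\Sigma]|=\sum\delta_l$.

Remove neighborhoods of these spheres, and of arcs joining them to the incoming boundary. This gives a cobordism $\Sigma_0\subset I\times S^3$ from $L_0\sqcup\bigsqcup_lT(M_l,M_l)$, with the induced orientations, to $L_1$. It has $\chi(\Sigma_0)=\chi(\Sigma)-\sum M_l$.

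For each torus link, insert the class $1\in\mathcal O_\lambda$ from §7.2. By (6), it has degree $(N-1)(\delta_l^2-\delta_l-M_l)$, and it is nonzero at every constant coloring. We obtain a filtered map $H_z(L_0)\to H_z(L_1)$ of degree
$$(N-1)\Big(\sum_l(\delta_l^2-\delta_l)-\chi(\Sigma)\Big)=-(N-1)\big(\chi(\Sigma)+[\Sigma]^2+|[\Sigma]|\big).$$

Every component of $\Sigma_0$ meets $L_1$. So only the constant coloring $i$ of $\Sigma_0$ restricts to the constant coloring $i$ of $L_1$. The $\mathcal L_i$-component of the image of a class is therefore a nonzero multiple of its original $\mathcal L_i$-component. This proves the inequality for $s_{z,i}$. For knots the map is an isomorphism, which proves the inequality for each $j_r$.

Finally, a Gluck twist $X$ of $S^4$ satisfies $X\#\mathbb{CP}^2\cong\mathbb{CP}^2$ and $X\#\overline{\mathbb{CP}^2}\cong\overline{\mathbb{CP}^2}$ (see [MMSW]). If $K$ is slice in punctured $X$, there are thus null-homologous annuli in $(I\times S^3)\#\overline{\mathbb{CP}^2}$ from $K$ to the unknot and from the unknot to $K$. The two resulting inequalities give the last claim. ∎
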